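\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\E}{\mathrm{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\Sig}{\boldsymbol{\Sigma}_0}
\newcommand{\bzero}{\boldsymbol{\beta}_0}
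\newcommand{\bt}{\tilde{\boldsymbol{\beta}}}
\newcommand{\dto}{\stackrel{d}{\rightarrow}}
\newcommand{\rem}{\medskip\noindent\textbf{Remark.} }

\begin{document}

\title{Asymptotic Normality of Sampling Estimators for Least Squares:\\
A Corrected Theorem with a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The main theorem of Ma, Zhang, Xing, Ma and Mahoney (2020) asserts that the
least-squares estimator computed from a weighted random sample of rows is
asymptotically normal about the true coefficient vector.
We show that this is false as stated, even for estimating a mean with Gaussian
errors.
We then give a short proof of a corrected theorem, which keeps the original
conclusion and the original assumptions on the errors.
Under the original hypotheses, together with a bound on the rows that the
original proof uses implicitly, the conclusion holds if and only if an explicit
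condition on weighted leverage scores is met.
The proof consists of two variance computations and one application of the
Lindeberg--Feller theorem.
For bounded rows, it yields the sharp range of sampling rates that guarantees
normality, and it shows that the inverse-covariance, root leverage and predictor
length estimators are asymptotically normal whenever the sample size diverges.
\end{abstract}

\noindent
{\it Keywords:} least squares, randomized numerical linear algebra, leverage
scores, Poissonization, Lindeberg condition

\section{Introduction}

Row sampling is a basic tool of Randomized Numerical Linear Algebra (RandNLA) for
solving large least-squares (LS) problems \citep{DMM06,MMY15}.
Using its output for statistical inference requires a limiting distribution.
The setting is the linear model
\begin{equation}\label{eq:model}
\bY=\bX\bzero+\beps ,
\end{equation}
where $\bX=(\bx_1,\ldots,\bx_n)^T$ is a deterministic $n\times p$ matrix of rank
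$p$. The errors $\varepsilon_i$ are i.i.d.\ from a fixed law with mean $0$ and
variance $\sigma^2\in(0,\infty)$.
The estimator is built as follows.
\begin{itemize}
\item \textbf{Step 1: Sampling.}
Independently of the errors, draw i.i.d.\ indices $J_1,\ldots,J_r$ with
$P(J_j=i)=\pi_i>0$. Let $K_i$ count the occurrences of $i$.
\item \textbf{Step 2: Estimation.}
Put $\omega_i=1/(r\pi_i)$ and $\bW=\mathrm{diag}\{\omega_iK_i\}$, and return
\[
\bt=(\bX^T\bW\bX)^{-1}\bX^T\bW\bY .
\]
If the matrix is singular, any value may be returned.
\end{itemize}
Write $\bOm=\mathrm{diag}\{\omega_i\}$ and
\[
\bG=\bX^T\bX,\qquad \bV=\bX^T(\bI_n+\bOm)\bX,\qquad \Sig=\bG^{-1}\bV\bG^{-1}.
\]
Theorem~1 of \citet{Ma20} states that, for fixed $p$ and $n\to\infty$,
\begin{equation}\label{eq:clt}
(\sigma^2\Sig)^{-1/2}(\bt-\bzero)\dto \mathbf{N}(\mathbf{0},\bI_p)
\end{equation}
under two conditions, (A1) and (A2), which we recall in Section~\ref{sec:def}.
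In essence, they ask that $\bG/n$ have eigenvalues bounded away from $0$ and
$\infty$, and that $r$ and $\min_i\pi_i$ be of orders $n^{1-\alpha}$ and
$n^{-\gamma_0}$ with $\alpha+\gamma_0<2$.

The statement is difficult for two reasons.
The counts $K_i$ are dependent, and the weights $\omega_i$ may differ by
polynomial factors.
The first difficulty can be removed in a few lines.
The second is a real obstruction: rows that are almost never drawn can account
for most of $\Sig$.

\subsection{Main Results and Contributions}

\paragraph{The original statement.}
We do not prove the theorem as printed, because it is false.
Section~\ref{sec:examples} gives two elementary counterexamples.
One exploits a single very long row. This is a minor matter, since the original
proof treats $\max_i\|\bx_i\|$ as bounded.
The other has $p=1$ and all $x_i=1$. It works for every error law, and the
left-hand side of \eqref{eq:clt} tends to $0$ in probability.

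\paragraph{The corrected theorem.}
Theorem~\ref{thm:main} gives a necessary and sufficient condition for
\eqref{eq:clt}.
Its only hypothesis is implied by (A1), (A2) and bounded rows.
It therefore proves \emph{every true instance} of the original theorem in the
setting of the original proof.
It also allows growing rows, and it needs no moment of the errors beyond the
second.
For bounded rows, the rate condition that guarantees \eqref{eq:clt} is
$\alpha+2\gamma_0<3$, and this is sharp (Proposition~\ref{prop:rates}).
Theorem~\ref{thm:div} extends the result to diverging $p$.

\paragraph{The proof.}
We write the normal equations directly for $\bt-\bzero$, and we change the number
of draws from $r$ to a Poisson variable with mean $r$.
Two variance computations then replace the standardized estimator by a sum of
independent vectors whose covariance is exactly $\bI_p$.
The Lindeberg--Feller theorem gives both directions at once.
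The argument, in Appendix~\ref{app:main}, takes about a page.

\subsection{Related Work}

The closest work is \citet{Ma20}, to whom the formula for $\Sig$ and the use of
Poisson counts in this problem are due.
Their proof expands $(\bX^T\bW\bX)^{-1}$ in a geometric series, centers at the
full sample estimator, and replaces residuals by errors.
It then passes from Poisson to multinomial counts by conditioning on their total,
using equicontinuity of conditional characteristic functions
\citep{Steck57,Morris75}.
None of these steps is needed here.
All our references to that paper concern the arXiv version of February 2020.
We have not compared its hypotheses with those of the journal version
\citep{Ma22}.

Other unconditional limit theorems for subsampling estimators concern different
settings.
\citet{ZNR21} and \citet{WWX22} use martingale central limit theorems for
generalized linear models with i.i.d.\ covariates.
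\citet[Theorem~$1'$]{WZW22} treat M-estimators with i.i.d.\ data, assuming fourth
moments of the score and $\max_i(n\pi_i)^{-1}=O_p(1)$.
\citet{CMN12} characterize the normality of bootstrapped means conditionally on
the weights.
Our argument needs neither a martingale nor a conditional limit theorem, and it
allows $n\min_i\pi_i\to0$.

The tools we use are classical.
Drawing a Poisson number of observations goes back to \citet{Kac49}, and the
resulting coupling is standard for the bootstrap
(\citealp{KW92}; \citealp[Sections~3.5--3.6]{VW96}).
The plan of coupling a sampling design in mean square to an independent one, and
then reading off a necessary and sufficient Lindeberg condition, is that of
\citet{Hajek60}.
The variance bound for a sampled matrix product is as in \citet{DKM06}.
The role of leverage in the normality of the full sample estimator is described
by \citet{Huber73}.
Our contribution is the counterexample, the exact condition, and the short proof
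obtained by combining these tools.

\subsection{Outline}

Section~\ref{sec:def} fixes the definitions and conditions.
Section~\ref{sec:results} contains the theorems and the counterexamples, and
Section~\ref{sec:conclusion} concludes.
The theorems and the proposition are proved in the Appendix.

\section{Weighted Leverage and Regularity Conditions: Technical Definition}
\label{sec:def}

The matrix $\bX$, the probabilities $\pi_i$ and the sample size $r$ may all
change with $n$. Limits are taken as $n\to\infty$.
Let $M=\max_i\|\bx_i\|^2$ and $\omega_{\max}=\max_i\omega_i$.
The conditions of \citet{Ma20} are the following.
\begin{itemize}
\item \textit{(A1)[Data condition].}
The eigenvalues of $\bG/n$ lie in a fixed interval $[b,B]\subset(0,\infty)$.
\item \textit{(A2)[Sampling condition].}
For some $c>0$, we have $r\ge cn^{1-\alpha}$ and
$\min_i\pi_i\ge cn^{-\gamma_0}$, where $0\le\alpha<1$, $\gamma_0\ge1$ and
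$\alpha+\gamma_0<2$.
\end{itemize}
The original writes these two rates with $O(\cdot)$, but uses them as lower
bounds.
Our counterexamples attain both rates exactly, so they apply under either
reading.

The ordinary leverage scores are $h_{ii}=\bx_i^T\bG^{-1}\bx_i$.
We define the \emph{weighted leverage scores}
\[
\ell_i=(1+\omega_i)\,\bx_i^T\bV^{-1}\bx_i .
\]
These are the leverage scores of $(\bI_n+\bOm)^{1/2}\bX$, so they sum to $p$.
The score $\ell_i$ measures the share of row $i$ in the variance $\Sig$.

\section{Asymptotic Normality of Sampling Estimators}
\label{sec:results}

\subsection{Unconditional Inference: A Necessary and Sufficient Condition}

The next theorem is our main result. It is proved in Appendix~\ref{app:main}.

\begin{thm}[\textbf{Unconditional inference, fixed $p$}]\label{thm:main}
Let $p$ be fixed, and suppose that
\begin{equation}\tag{R}\label{eq:R}
\delta_n:=\sum_{i=1}^n\ell_i\,\bx_i^T\Sig\bx_i\to0 .
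\end{equation}
Then \eqref{eq:clt} holds if and only if
\begin{equation}\tag{L}\label{eq:L}
\sum_{i:\ \ell_i>\eta\, r\pi_i}\ell_i\to0\qquad\text{for every }\eta>0 .
\end{equation}
Condition \eqref{eq:R} holds under (A1) and (A2) if the rows are bounded, or more
generally if $M=o(n^{2-\alpha-\gamma_0})$.
\end{thm}

\rem
Condition \eqref{eq:R} says that the nominal variances of the fitted values
vanish on average.
Condition \eqref{eq:L} compares the variance share of each row with its expected
number of draws, $r\pi_i$.
It does not involve the error law.
When both hold, \eqref{eq:clt} gives the asymptotic mean $\bzero$ and the
asymptotic variance $\sigma^2\Sig$ asserted by \citet{Ma20}.

\rem
The original proof fails in its Lemma~2.
There the H\'ajek--\v{S}id\'ak theorem for i.i.d.\ variables is applied to
$U_i\varepsilon_i/(r\pi_i+r^2\pi_i^2)^{1/2}$, with $U_i$ Poisson of mean
$r\pi_i$.
These variables have a common variance but not a common law, and their squares
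are not uniformly integrable when $r\pi_i\to0$.
The condition verified there is essentially $\max_i\ell_i\to0$, which is not
enough.

\rem
Part of the original conclusion survives without \eqref{eq:L}.
Under \eqref{eq:R} alone, the proof shows that the left-hand side of
\eqref{eq:clt} is within $o_p(1)$ of a sum of independent centered vectors with
total covariance $\bI_p$.

\paragraph{Sampling rates and particular estimators.}
For bounded rows, \eqref{eq:L} is easy to check.
The following proposition is proved in Appendix~\ref{app:rates}.

\begin{prop}\label{prop:rates}
Let $p$ be fixed, and assume (A1) and $M=O(1)$.
\begin{itemize}
\item[(a)] If (A2) holds with $\alpha+2\gamma_0<3$, then \eqref{eq:clt} holds.
\item[(b)] If $r\to\infty$ and $\pi_i\ge c\|\bx_i\|/n$ for all $i$, with $c>0$
fixed, then \eqref{eq:clt} holds.
\item[(c)] Let $(\alpha,\gamma_0)$ be any pair allowed by (A2) with
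$\alpha+2\gamma_0\ge3$. There is an example with $p=1$, all $x_i=1$,
$r\sim n^{1-\alpha}$ and $\min_i\pi_i=n^{-\gamma_0}$ in which \eqref{eq:clt}
fails for every error law.
\end{itemize}
\end{prop}

\rem
Part (b) covers uniform sampling and any fixed nontrivial mixture with it, such
as shrinkage leverage sampling \citep{MMY15}.
When no row is zero, it also covers the inverse-covariance, root leverage and
predictor length estimators of \citet{Ma20}.
These have $\pi_i\propto\|\bG^{-\theta}\bx_i\|$ with $\theta=1,\frac12,0$, so
(A1) gives $\pi_i\ge(b/B)\|\bx_i\|/(n\sqrt M)$.
No rate for $\min_i\pi_i$ is needed for them.

\paragraph{Diverging number of predictors.}
For a nonzero $\ba\in\mathbb{R}^p$, possibly depending on $n$, put
$s^2=\ba^T\Sig\ba$ and $\ell_i(\ba)=(1+\omega_i)(\ba^T\bG^{-1}\bx_i)^2/s^2$.
Let $h_{\max}=\max_ih_{ii}$.
Only the first step of the proof changes in this case; see
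Appendix~\ref{app:div}.

\begin{thm}[\textbf{Unconditional inference, diverging $p$}]\label{thm:div}
Let $p$ depend on $n$, and suppose that
$\rho_n:=(1+\omega_{\max})\,h_{\max}\log n\to0$. Then
\[
\ba^T(\bt-\bzero)/(\sigma s)\dto N(0,1)
\]
if and only if \eqref{eq:L} holds with $\ell_i(\ba)$ in place of $\ell_i$.
\end{thm}

\rem
Theorem~2 of \citet{Ma20} assumes (A1), the rates in (A2), $p=n^{1-\kappa}$,
$M=O(p)$ and $\alpha+\gamma_0-\kappa<1$.
These give $\rho_n=O(n^{\alpha+\gamma_0-\kappa-1}\log n)\to0$.
Theorem~\ref{thm:div} thus determines exactly when its conclusion holds.

\subsection{Two Examples}
\label{sec:examples}

Both examples have $p=1$ and $r=n$, and both satisfy (A1) and (A2).
Neither relies on the results above.

\medskip\noindent
\textbf{Example 1: Rarely sampled rows.}
Let all $x_i=1$ and let $k=\lceil\sqrt n\,\rceil$.
Give each of the first $k$ rows probability $n^{-7/4}$, and divide the remaining
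probability equally among the others.
Then $\alpha=0$, $\gamma_0=7/4$, and
\[
\Sigma_0\ge n^{-2}\cdot k\cdot n^{3/4}\ge n^{-3/4}.
\]
The probability of drawing any of the first $k$ rows is at most
$nk\,n^{-7/4}=O(n^{-1/4})$.
Given that none is drawn, $\tilde\beta-\beta_0$ is the plain average of $n$
uniform draws from the other $n-k$ errors.
Its conditional second moment is at most $\sigma^2\{1/n+1/(n-k)\}$.
Therefore
\[
(\sigma^2\Sigma_0)^{-1/2}(\tilde\beta-\beta_0)=O_p(n^{3/8-1/2})=o_p(1),
\]
which contradicts \eqref{eq:clt}. Here \eqref{eq:R} holds and \eqref{eq:L} fails.

\medskip\noindent
\textbf{Example 2: One long row.}
Let $x_1=\sqrt n$, and let $x_i=0$ for $i>1$.
Take $\pi_1=1/2$ and the other probabilities equal, so that $\alpha=0$ and
$\gamma_0=1$.
Then $\Sigma_0=(1+2/n)/n$, and $\tilde\beta-\beta_0=\varepsilon_1/\sqrt n$ once
the first row is drawn.
The limit law is that of $\varepsilon_1/\sigma$, which need not be normal.
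Here \eqref{eq:L} holds and \eqref{eq:R} fails.
So \eqref{eq:R} cannot simply be deleted from Theorem~\ref{thm:main}.

\section{Conclusion}
\label{sec:conclusion}

Under \eqref{eq:R}, the standardized sampling estimator is asymptotically a sum
of independent terms, one for each row.
Whether it is normal is then a Lindeberg question, and \eqref{eq:L} is the
answer.
The theorem of \citet{Ma20} needs this additional condition.
For bounded rows, the three estimators they derive from it satisfy the condition
automatically.

\appendix

\section{Proofs of the Main Results}

\subsection{Notation and Technical Preliminaries}

By rescaling the errors, we take $\sigma=1$.
We write $\|\cdot\|_F$ for the Frobenius norm and $\preceq$ for the positive
semidefinite order, and we set $f(t)=t^2\min(1,t)$ for $t\ge0$.
The proof of Theorem~\ref{thm:main} uses a single limit theorem.

\medskip\noindent
\textbf{Lindeberg--Feller Theorem.}
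{\itshape
For each $n$, let $\bxi_1,\ldots,\bxi_n$ be independent centered random vectors
in $\mathbb{R}^p$, with $p$ fixed and $\sum_i\E\bxi_i\bxi_i^T=\bI_p$.
Suppose that $\max_iP(\|\bxi_i\|>\eta)\to0$ for every $\eta>0$.
Then $\sum_i\bxi_i\dto\mathbf{N}(\mathbf{0},\bI_p)$ if and only if
$\sum_i\E f(\|\bxi_i\|)\to0$.}

\rem
For $p=1$ this is Theorem~7.2.1 of \citet{Chung}.
The usual form of Lindeberg's condition is equivalent to the one above because
$\eta t^2 1\{t>\eta\}\le f(t)\le\eta t^2+t^2 1\{t>\eta\}$ for $0<\eta\le1$.
For general $p$, sufficiency follows from the Cram\'er--Wold device.
Necessity follows coordinatewise, since
$f(\|\bv\|)\le p^{3/2}\sum_kf(|v_k|)$.

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

Put $\bz_i=\Sig^{-1/2}\bG^{-1}\bx_i$ and $\by_i=\Sig^{1/2}\bx_i$.
The definitions give
\begin{equation}\label{eq:ident}
\sum_i\bz_i\by_i^T=\bI_p,\qquad
\sum_i(1+\omega_i)\bz_i\bz_i^T=\bI_p,\qquad
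(1+\omega_i)\|\bz_i\|^2=\ell_i ,
\end{equation}
and $\delta_n=\sum_i\ell_i\|\by_i\|^2$.
Since $\bV^{-1}\preceq\bG^{-1}\preceq\Sig$, we have $\|\bz_i\|\le\|\by_i\|$.
Hence $\|\bz_i\|^4\le\ell_i\|\by_i\|^2\le\delta_n$, and
$\zeta:=\max_i\|\bz_i\|\to0$.

\paragraph{Step 1: The normal equations.}
Let $\bT=\Sig^{-1/2}(\bt-\bzero)$.
Multiplying $\bX^T\bW\bX(\bt-\bzero)=\bX^T\bW\beps$ by $\Sig^{-1/2}\bG^{-1}$
gives
\[
\bA\bT=\bS,\qquad\text{where}\quad
\bA=\sum_i\omega_iK_i\,\bz_i\by_i^T,\quad
\bS=\sum_i\omega_iK_i\,\varepsilon_i\bz_i .
\]
The matrix $\bA$ is the average of the $r$ i.i.d.\ matrices
$\bz_{J_j}\by_{J_j}^T/\pi_{J_j}$, which have mean $\bI_p$. Thus
\[
\E\|\bA-\bI_p\|_F^2=\sum_i\omega_i\|\bz_i\|^2\|\by_i\|^2-\frac pr
\le\delta_n-\frac pr .
\]
This shows that $r\to\infty$ and that $\bA\to\bI_p$ in probability.
In particular $\bA$, and with it $\bX^T\bW\bX$, is invertible with probability
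tending to one.

\paragraph{Step 2: A Poisson number of draws.}
Extend $J_1,J_2,\ldots$ to an infinite i.i.d.\ sequence.
Let $\nu$ be Poisson with mean $r$, independent of everything else, and let $U_i$
count the occurrences of $i$ among $J_1,\ldots,J_\nu$.
The $U_i$ are independent Poisson variables with means $r\pi_i$.
Given $\nu$, the variable $|U_i-K_i|$ is binomial with parameters $|\nu-r|$ and
$\pi_i$.
As $\E(\nu-r)^2=r$ and $\E|\nu-r|\le\sqrt r$,
\[
\omega_i^2\,\E(U_i-K_i)^2\le\omega_i^2(\sqrt r\,\pi_i+r\pi_i^2)
\le\frac{1+\omega_i}{\sqrt r}.
\]
Put $u_i=\omega_iU_i$ and $\bxi_i=u_i\varepsilon_i\bz_i$.
The errors are centered, uncorrelated and independent of the counts, so
\begin{equation}\label{eq:couple}
\E\Big\|\bS-\sum_i\bxi_i\Big\|^2
=\sum_i\|\bz_i\|^2\omega_i^2\,\E(U_i-K_i)^2\le\frac{p}{\sqrt r}\to0 .
\end{equation}
The first three Poisson moments give
\[
\E u_i=1,\qquad \E u_i^2=1+\omega_i,\qquad
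\E u_i^3=1+3\omega_i+\omega_i^2\le2(1+\omega_i)^2 .
\]
So the $\bxi_i$ are independent and centered, and their covariances sum to
$\bI_p$ by \eqref{eq:ident}.
In particular $\sum_i\bxi_i=O_p(1)$. Step~1 and \eqref{eq:couple} now give
\[
\bT=\sum_i\bxi_i+o_p(1).
\]

\paragraph{Step 3: The Lindeberg condition.}
We have $\max_i\E\|\bxi_i\|\le\zeta\to0$, so the Lindeberg--Feller theorem
applies. It remains to show that $\Lambda_n:=\sum_i\E f(\|\bxi_i\|)\to0$ if and
only if \eqref{eq:L} holds.

For $t>0$, let $m(t)=\E[\varepsilon_1^2\min(1,t|\varepsilon_1|)]$, and set
$m(0)=0$.
This function is nondecreasing, satisfies $0<m(t)\le1$ for $t>0$, and tends to
$0$ as $t\downarrow0$ by dominated convergence. We claim that
\begin{equation}\label{eq:sandwich}
\ell_i\,m\big(\omega_i\|\bz_i\|\big)\le\E f(\|\bxi_i\|)
\le\ell_i\,m\big(2(1+\omega_i)\|\bz_i\|\big).
\end{equation}
The lower bound holds because $u_i\ge\omega_i$ whenever $u_i\ne0$.
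For the upper bound, condition on $\varepsilon_i$ and use $f(t)=\min(t^2,t^3)$:
\[
\E[f(\|\bxi_i\|)\mid\varepsilon_i]
\le\min\big\{(1+\omega_i)\|\bz_i\|^2\varepsilon_i^2,\
2(1+\omega_i)^2\|\bz_i\|^3|\varepsilon_i|^3\big\}.
\]

The number $t_i=\sqrt{\ell_i/(r\pi_i)}=\sqrt{\omega_i(1+\omega_i)}\,\|\bz_i\|$
lies between $\omega_i\|\bz_i\|$ and $(1+\omega_i)\|\bz_i\|$, which differ by at
most $\zeta$.
Fix $\eta>0$. Once $\zeta\le\eta$, summing \eqref{eq:sandwich} gives
\[
m(\eta)\sum_{i:\,t_i>2\eta}\ell_i\ \le\ \Lambda_n\ \le\
p\,m(4\eta)+\sum_{i:\,t_i>\eta}\ell_i .
\]
By the left inequality, $\Lambda_n\to0$ implies \eqref{eq:L}.
The right inequality gives the converse on letting $n\to\infty$ and then
$\eta\downarrow0$.

\paragraph{Verification of \eqref{eq:R}.}
From $\bV\preceq(1+\omega_{\max})\bG$ we get
$\Sig\preceq(1+\omega_{\max})\bG^{-1}$. Under (A1) and (A2), it follows that
\[
\delta_n\le\frac{p(1+\omega_{\max})M}{bn}=O(Mn^{\alpha+\gamma_0-2}).
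\]
This proves the last assertion of the theorem. \qed

\subsection{Proof of Proposition~\ref{prop:rates}}
\label{app:rates}

For a unit vector $\bv$, the Cauchy--Schwarz inequality and
$|\bv^T\bx_i|\le\sqrt M$ give
\[
\bv^T\bV\bv\ge\frac1r\sum_i\frac{(\bv^T\bx_i)^2}{\pi_i}
\ge\frac1r\Big(\sum_i|\bv^T\bx_i|\Big)^2
\ge\frac{(\bv^T\bG\bv)^2}{rM}\ge\frac{b^2n^2}{rM}.
\]
Since $\|\bz_i\|^2=\bx_i^T\bV^{-1}\bx_i$, we obtain
\begin{equation}\label{eq:jump}
t_i\le\zeta+\omega_i\|\bz_i\|
\le\zeta+\frac{\sqrt M\,\|\bx_i\|}{b\,n\sqrt r\,\pi_i}.
\end{equation}
If $\max_it_i\to0$, then the sum in \eqref{eq:L} is eventually empty.

(a) Condition \eqref{eq:R} holds by Theorem~\ref{thm:main}, so $\zeta\to0$.
The last term of \eqref{eq:jump} is $O(n^{(\alpha+2\gamma_0-3)/2})$ uniformly in
$i$, so \eqref{eq:L} holds.

(b) The largest eigenvalue of $\bV$ is at most
$Bn+\frac{n}{cr}\sum_i\|\bx_i\|=O(n+n^2/r)$.
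By (A1), $\delta_n=O(1/n+1/r)$, so \eqref{eq:R} holds.
The last term of \eqref{eq:jump} is $O(r^{-1/2})$ uniformly in $i$, so
\eqref{eq:L} holds.

(c) Note that $\gamma_0\ge(3-\alpha)/2>1$.
Take $r=\lceil n^{1-\alpha}\rceil$ and $k=\lceil n^{\alpha+\gamma_0-1}\rceil$, so
that $k\to\infty$ and $k=o(n)$.
Give each of the first $k$ rows probability $n^{-\gamma_0}$, for a total of
$O(n^{\alpha-1})=o(1)$, and divide the rest equally.
Then $\omega_i\sim k$ for $i\le k$, and $\omega_i\sim n^\alpha$ for $i>k$.
The assumption $\alpha+2\gamma_0\ge3$ gives $k^2\ge n^{1+\alpha}$, so
\[
V\sim n+k^2+n^{1+\alpha}\asymp k^2 .
\]
Each of the first $k$ rows therefore has $\ell_i\asymp1/k\asymp r\pi_i$, and
\eqref{eq:L} fails.
Since (A1) and (A2) hold and $M=1$, Theorem~\ref{thm:main} shows that
\eqref{eq:clt} fails. \qed

\subsection{Proof of Theorem~\ref{thm:div}}
\label{app:div}

Put $\bq_i=\bG^{-1/2}\bx_i$, $\bv=\bG^{-1/2}\ba/s$, $z_i=\bv^T\bq_i$ and
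$W_i=\omega_iK_i$.
The numbers $(1+\omega_i)z_i^2=\ell_i(\ba)$ sum to $1$.
Since $\|\bv\|\le1$, we have $\max_iz_i^2\le h_{\max}\to0$.
Also $r\to\infty$, because $\omega_{\max}h_{\max}\ge(n/r)(p/n)$.
These facts are all that \eqref{eq:couple} and Step~3 require, now in dimension
one.
Hence $S=\sum_iW_i\varepsilon_iz_i$ converges in distribution to $N(0,1)$ if and
only if \eqref{eq:L} holds for $\ell_i(\ba)$.

Let $\bH=\sum_iW_i\bq_i\bq_i^T$ and $\bd=(\bI_p-\bH)\bv$.
When $\bH$ is invertible,
\[
\ba^T(\bt-\bzero)/s-S=\bd^T\bH^{-1}\sum_iW_i\varepsilon_i\bq_i .
\]
Given the draws, this difference has second moment at most
$(\max_iW_i)\,\bd^T\bH^{-1}\bd$. Three bounds control this quantity.

First, $\bH\bv$ is an average of $r$ i.i.d.\ vectors with mean $\bv$, so
$\E\|\bd\|^2\le\sum_i\omega_iz_i^2h_{ii}\le h_{\max}$.

Second, $\E e^{K_i}\le e^{2r\pi_i}$ gives $P(K_i>2r\pi_i+2\log n)\le n^{-2}$.
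Thus $\max_iW_i\le2+2\omega_{\max}\log n$ with probability at least $1-1/n$.

Third, we use the matrix Chernoff bound \citep[Theorem~1.1]{Tropp12}.
If a sum of independent positive semidefinite $p\times p$ matrices, each of
spectral norm at most $R$, has mean $\bI_p$, then its least eigenvalue is at most
$1/2$ with probability at most $pe^{-1/(8R)}$.
The matrix $\bH=\sum_{j\le r}\omega_{J_j}\bq_{J_j}\bq_{J_j}^T$ is such a sum, with
$R=\omega_{\max}h_{\max}=o(1/\log n)$, and $p\le n$.
So $\bH$ is invertible and $\bH^{-1}\preceq2\bI_p$ with probability tending to
one.

The conditional second moment is therefore $O_p(\rho_n)=o_p(1)$.
By Chebyshev's inequality given the draws, $\ba^T(\bt-\bzero)/s=S+o_p(1)$. \qed

\end{document}
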